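# A short proof of the Lindorfer–Woess theorem on the language of self-avoiding walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindorfer and Woess showed that the language of self-avoiding walks on a deterministically labelled quasi-transitive graph is regular if and only if all ends have size 1, and context-free if and only if all ends have size at most 2. We give a short proof of both statements at once, including unambiguity. It uses only Menger's theorem, König's lemma and textbook facts about formal languages.

## 1. Introduction

Let $X$ be an infinite, connected, locally finite simple graph with vertex set $V$. Each oriented edge $e$ has a label $\ell(e)$ in a finite alphabet $\Sigma$. We assume that

- distinct edges with the same initial vertex have distinct labels;
- the group $\Gamma$ of label-preserving automorphisms has finitely many orbits on $V$.

A walk is therefore determined by its first vertex and its label, and so $\Gamma$ acts freely on $V$. A *path* is a self-avoiding walk. Fix any $o\in V$, and let $L\subseteq\Sigma^*$ be the set of labels of paths starting at $o$.

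For an end $\omega$ and a finite set $K\subseteq V$, let $C(K,\omega)$ be the component of $X-K$ that contains tails of the rays of $\omega$. A *defining sequence* for $\omega$ is a sequence of nonempty finite sets $K_n$ with
$$K_n\cup C(K_n,\omega)\subseteq C(K_{n-1},\omega)\qquad(n\ge1).$$
The *size* of $\omega$ is the least $m$ for which $\omega$ has a defining sequence of $m$-element sets. It is $\infty$ if there is no such $m$.

**Theorem** (Lindorfer and Woess [9]).

**(a)** *$L$ is regular if and only if $X$ has more than one end and all ends have size 1.*

**(b)** *$L$ is context-free if and only if $X$ has more than one end and all ends have size at most 2. In this case $L$ is unambiguous context-free.*

### Previous proofs

The proof of necessity in [9] treats ends of finite and infinite size separately. It uses Halin's theory of automorphisms [5], the behaviour of ends under quasi-isometries, the accessibility theorems of Thomassen and Woess [11], and Bass–Serre theory. The proof of sufficiency builds one grammar from the block–cutvertex tree and another from the 3-block tree of Droms, Servatius and Servatius [3], and combines them by substitution.

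The strongest known result is due to Lehner and Lindorfer [8]: $L$ is $m$-multiple context-free if and only if all ends have size at most $2m$. Their grammar rests on invariant tree decompositions, going back to Dunwoody and Krön [4], and their converse builds on the techniques of [9]. Aubrun and Bitar [1] adapt these techniques to bi-infinite walks on Cayley graphs. I know of no proof of the Theorem other than those in [8, 9].

### What is new

The contribution is the proof, which needs none of the structure theory just listed. Two ideas replace it.

1. **Pump a ray together with nearby vertices that no small set separates.** In [9] the pumping lemma yields some automorphism of infinite order, and accessibility is needed to place one in an end of infinite size. Our form of pumping yields the right automorphism directly, with no case distinction on the size or number of ends.
2. **The grammar needs no invariant decomposition.** It is enough to delete a large finite set whose complementary components each have at most two neighbours. Such sets come from a one-line count, and a single rule then gives all productions.

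Several other ideas are borrowed, and are reproved here in the form needed. The walks in Step 4 and the variables of the grammar follow [9]. Lemma 1 is a version of the finiteness of tight cuts in [11], and Step 3 is a version of a theorem of Halin [5]. Finitely many types of cones appear in Muller and Schupp [10], and inseparable sets appear in [4]. I do not reprove the multiple context-free extension of [8].

### Tools

Besides König's infinity lemma, we use the following facts (see [2, 7]).

- **Menger's theorem**, for finite $m$ in any graph. If no set of fewer than $m$ vertices meets all $A$–$B$ paths, there are $m$ disjoint $A$–$B$ paths. If two nonadjacent vertices cannot be separated by fewer than $m$ other vertices, they are joined by $m$ internally disjoint paths.
- **Closure.** The regular languages and the context-free languages are both closed under homomorphisms, inverse homomorphisms and intersection with regular languages.
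- **Pumping.** Every sufficiently long word of a context-free language can be written as $uvwxy$, with $vx$ nonempty, so that $uv^nwx^ny$ lies in the language for all $n\ge0$.
- **Two standard examples.** The language $\{a^ib^j:i\ge j\ge0\}$ is not regular, and $\{a^ib^jc^l:i\ge j\ge l\ge0\}$ is not context-free.

## 2. Cones and cores

Fix $k\in\{1,2\}$. For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ that have a neighbour in $C$. A *cone* is a nonempty connected set $C$ with $|\partial C|\le k$. It is *proper* if $V\setminus C$ is nonempty and connected.

Let $B_r$ be the ball of radius $r$ about $o$. The *core* $F_r\supseteq B_r$ is the set of vertices that lie in no cone disjoint from $B_r$.

The Theorem consists of the cases $k=1$ and $k=2$ of the following statement.

**Proposition.** *The following are equivalent, and they imply that $X$ has more than one end.*

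1. *All ends have size at most $k$.*
2. *All cores $F_r$ are finite.*
3. *$L$ has an unambiguous context-free grammar, which is right-linear if $k=1$.*
4. *$L$ is regular (if $k=1$), or context-free (if $k=2$).*

The implication (3)⇒(4) is trivial. We begin with an observation.

**Filling.** *If a cone $C$ is disjoint from a nonempty connected set $K$, then $C$ lies in a proper cone $C'$ disjoint from $K$ with $\partial C'\subseteq\partial C$.* To obtain $C'$, add to $C$ all components of $X-C$ except the one containing $K$.

**Lemma 1.** *There are finitely many $\Gamma$-orbits of proper cones. In particular, there is an integer $\delta\ge1$ such that $\partial C$ has diameter at most $\delta$ in $X$ for every proper cone $C$.*

*Proof.* It suffices to show that each vertex $x$ lies in $\partial C$ for only finitely many proper cones $C$. Since $C$ is one of the finitely many components of $X-\partial C$, we need only show that there are finitely many possible $y$ when $\partial C=\{x,y\}$ with $y\neq x$.

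For each pair of neighbours of $x$ that are connected in $X-x$, fix one path in $X-x$ between them. Given $C$, let $a\in C$ be a neighbour of $x$, and let $b$ be the second vertex of an $x$–$y$ path outside $C$. Then $a$ and $b$ are connected in $X-x$, via $y$. The path fixed for $a,b$ leaves $C$, so it contains $y$. Hence $y$ lies on one of finitely many fixed paths. ∎

**Lemma 2.** *Every component $E$ of $X-F_r$ is a proper cone.*

*Proof.* A connected union of two cones $C,C'$ is a cone. Indeed, if neither contains the other, then each contains a boundary vertex of the other, so
$$|\partial(C\cup C')|\le 2(k-1)\le k.$$

The set $E$ is connected and is a union of cones. By adding these one at a time, keeping the union connected, we can enclose any finite subset of $E$ in a cone contained in $E$. If $\partial E$ had $k+1$ vertices, we could enclose a neighbour of each, and that cone would have $k+1$ boundary vertices. So $E$ is a cone.

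Filling $E$ with $K=B_r$ gives a proper cone that contains $E$ and avoids $B_r$. It therefore avoids $F_r$, and so equals $E$. ∎

**Lemma 3.** *If $F_r$ is infinite, there is a geodesic ray $o=x_0,x_1,x_2,\dots$ on which any $\delta$ consecutive vertices include a vertex of $F_r$.*

*Proof.* Consider a geodesic from $o$ to a vertex of $F_r$. A maximal run of its vertices outside $F_r$ lies in one component $E$ of $X-F_r$, and is preceded and followed by vertices of $\partial E$. By Lemmas 1 and 2, the run has fewer than $\delta$ vertices. There are infinitely many such geodesics, so König's lemma gives the ray. ∎

**Proof of (1)⇒(2).** Suppose that $F_r$ is infinite, and let $\omega$ be the end of the ray in Lemma 3. Take a defining sequence for $\omega$ with $|K_n|\le k$. The cones $C_n=C(K_n,\omega)$ satisfy $C_n\cup\partial C_n\subseteq C_{n-1}$, so $C_n$ has distance more than $n$ from $K_0$. For large $n$, the cone $C_n$ thus avoids $B_r$, and hence $F_r$. But it contains a tail of the ray, a contradiction.

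**Proof of (2)⇒(1).** Given an end $\omega$, put $K_r=\partial C(F_r,\omega)$. Then $1\le|K_r|\le k$ by Lemma 2. Also $C(K_r,\omega)=C(F_r,\omega)$, and the connected set $K_r\cup C(K_r,\omega)$ avoids $B_{r-1}$. So a sufficiently sparse subsequence of $(K_r)$ with constant cardinality is a defining sequence for $\omega$.

**Proof that (2) gives more than one end.** Otherwise, for each $r$, exactly one of the finitely many components of $X-F_r$ is infinite. It is a proper cone whose complement is finite and contains $B_r$. These finite complements have unbounded cardinality, contrary to Lemma 1.

## 3. The grammar: (2)⇒(3)

Let $C$ be a proper cone. A *$C$-path* is a path of positive length that starts in $\partial C$ and each of whose edges has an endpoint in $C$. Two $C$-paths are in the same *class* if

- they have the same first vertex,
- they visit the same vertices of $\partial C$, and
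- they both end in $C$, or both end at the same vertex of $\partial C$.

By Lemma 1, the classes for all proper cones fall into finitely many $\Gamma$-orbits. We also count the set $\Pi_o$ of all paths from $o$ as a class, which adds one more orbit. The set $\ell(\Pi)$ of labels of a class $\Pi$ depends only on its orbit $[\Pi]$.

Choose a representative $\Pi$ of each orbit. For each one, choose a core $F=F_r$ that contains the common first vertex of the paths in $\Pi$ and all its neighbours. If $\Pi$ consists of $C$-paths, require also that $\partial C\subseteq F$. By (2), $F$ is finite.

Cut each $\pi\in\Pi$ into *pieces* of two kinds:

- single edges with both endpoints in $F$;
- *excursions*, which are maximal runs of edges touching the same component $E$ of $X-F$.

An excursion into $E$ is an $E$-path. Unless it is the last piece, it starts and ends at two distinct vertices of $\partial E$. A later excursion into $E$ would have to start at a third vertex of $\partial E$. Therefore:

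> There is at most one excursion into each component. If $k=1$, only the last piece can be an excursion.

The *pattern* of $\pi$ is its sequence of pieces, with each excursion replaced by its class. There are finitely many patterns, because $F$ is finite and $X-F$ has finitely many components. By the choice of $F$, every nonempty pattern begins with an edge.

**Exchange property.** *If each excursion of $\pi\in\Pi$ is replaced by any member of its class, the result is a path in $\Pi$ with the same pattern.*

Indeed, the new pieces fit together, and the new walk visits the same vertices of $F$ in the same order. Its excursions are paths into distinct components, so it is self-avoiding and has the same pattern. It ends at the same vertex of $F$, or in the same component, as $\pi$. Finally, if $\Pi$ consists of $C$-paths, then every component that $\pi$ enters lies in $C$, because $\partial C\subseteq F$. So the new path is a $C$-path of the same class.

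**The grammar.** The variables are the orbits $[\Pi]$, and the start symbol is $[\Pi_o]$. For each representative $\Pi$ and each of its patterns $p_1\cdots p_s$ there is a production
$$[\Pi]\to\bar p_1\cdots\bar p_s,\qquad\text{where } \bar p=\begin{cases}\ell(p)&\text{if $p$ is an edge,}\\ [p]&\text{if $p$ is a class.}\end{cases}$$
This grammar is finite, and it is right-linear if $k=1$.

We show by induction on $|w|$ that a word $w$ has exactly one derivation tree from $[\Pi]$ if $w\in\ell(\Pi)$, and none otherwise. Every nonempty right-hand side starts with a letter, so the induction hypothesis applies to the factors of $w$ corresponding to its variables.

If $w=\ell(\pi)$ with $\pi\in\Pi$, the pieces of $\pi$ give a derivation tree. Conversely, a derivation tree gives a pattern $p_1\cdots p_s$ and a factorisation $w=w_1\cdots w_s$. By induction, each $w_t$ labels the edge $p_t$ or a member of the class $p_t$. By the exchange property, these are the pieces of a path in $\Pi$ with label $w$. That path is determined by $w$, and hence so are the pattern and the factorisation. The subtrees are unique by induction.

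Thus the grammar generates $L=\ell(\Pi_o)$ unambiguously. ∎

## 4. The converse: (4)⇒(2)

Assume (4), and suppose that some core $F_r$ is infinite. Call $Z\subseteq V$ *inseparable* if, for every set $S$ of at most $k$ vertices, $Z\setminus S$ lies in one component of $X-S$.

### Step 1. An inseparable set along a ray

Take the ray $x_0,x_1,\dots$ of Lemma 3. We claim that
$$Z=F_r\cap\{x_n:n>r+\delta\}$$
is inseparable.

Suppose that $z,z'\in Z$ lie in different components of $X-S$, where $|S|\le k$. The component containing $z$ is a cone. Filling it with $K=\{z'\}$ gives a proper cone $C$ such that $\partial C\subseteq S$ separates $z$ from $z'$. So $\partial C$ contains some $x_n$ with $n>r+\delta$. By Lemma 1, $\partial C$ avoids $B_r$.

The connected set $B_r$ therefore lies in one component of $X-\partial C$. One of $z,z'$ lies in another component, and that component is a cone disjoint from $B_r$. This contradicts $z,z'\in F_r$.

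### Step 2. Pumping

**Claim.** *There are $g\in\Gamma$ of infinite order and a set $T$ of $k+1$ vertices such that $T\cup gT$ is inseparable.*

Let $T_n$ consist of the first $k+1$ vertices of $Z$ among $x_n,x_{n+1},\dots$. By Lemma 3, $T_n$ lies within a bounded distance of $x_n$. So the pairs $(x_n,T_n)$ fall into finitely many $\Gamma$-orbits. Call the orbit of $(x_n,T_n)$ the *colour* of $x_n$.

Let $L'$ be the language of all words
$$(c_0,a_1,c_1)(c_1,a_2,c_2)\cdots(c_{n-1},a_n,c_n)$$
in which $a_1\cdots a_n\in L$ and $c_0,\dots,c_n$ are arbitrary colours. It is the intersection of a regular language with an inverse homomorphic image of $L$, so it is context-free. It is also closed under taking prefixes.

Each initial segment of the ray, with its labels and colours, spells a word of $L'$. Pump a long such word, and discard everything after the first nonempty pumped factor. We obtain a prefix $uv$ of the word, with $v$ nonempty, such that $uv^n\in L'$ for all $n$. Let $v$ correspond to the segment $x_i,\dots,x_j$.

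Since $uv^2\in L'$, the vertices $x_i$ and $x_j$ have the same colour. So some $g\in\Gamma$ satisfies $gx_i=x_j$ and $gT_i=T_j$. The path from $o$ whose label underlies $uv^n$ passes through $x_i,gx_i,\dots,g^nx_i$ at distinct times. Hence $g$ has infinite order. Since $T_i\cup gT_i\subseteq Z$, the claim holds with $T=T_i$.

### Step 3. Parallel lines

**Claim.** *There are $k+1$ disjoint double rays and an element of $\Gamma$ that acts on each of them as a nontrivial translation.*

By Menger's theorem, any two vertices of $T\cup gT$ are joined by an edge or by $k+1$ internally disjoint paths. These edges and paths form a finite connected subgraph $Y$ in which $T\cup gT$ is inseparable. Put $Y_n=g^nY$. For the rest of this step we work in the graph $H=\bigcup_{n\in\mathbb Z}Y_n$.

Consecutive graphs $Y_n$ intersect. As $\Gamma$ acts freely, a finite set $S$ meets only finitely many $Y_n$. So $H-S$ has a component $H^-$ containing all $Y_n$ with $n\ll0$, and a component $H^+$ containing all $Y_n$ with $n\gg0$. Call $S$ a *cut* if $H^-\ne H^+$.

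Cuts exist: if $Y_i\cap Y_j=\emptyset$ whenever $|i-j|>t$, then the vertex set of $Y_1\cup\dots\cup Y_t$ is a cut. No set $S$ with $|S|\le k$ is a cut, because for every $n$ the nonempty sets $g^nT\setminus S$ and $g^{n+1}T\setminus S$ lie in one component of $Y_n-S$.

Let $S$ be a cut of minimum size $m$, so $m>k$. Choose a power $f$ of $g$ so large that $fS\subseteq H^+$ and $f^{-1}S\subseteq H^-$. For large $n$, every path from $Y_{-n}$ to $Y_n$ meets both cuts $S$ and $fS$. So any finite set meeting all $S$–$fS$ paths is a cut. By Menger's theorem there are $m$ disjoint $S$–$fS$ paths. Let $P$ be their union. These paths meet $S\cup fS$ only at their endpoints, so
$$P\subseteq S\cup H^+\qquad\text{and}\qquad f^{-1}P\subseteq S\cup H^-.$$

The set $f^{-1}H^-$ is connected and meets $H^-$. It avoids $S$, because $H^-$ avoids $fS$. Therefore $f^{-1}(S\cup H^-)\subseteq H^-$. It follows that $P$ meets $f^{-1}P$ exactly in $S$, and is disjoint from $f^{-i}P$ for $i\ge2$.

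Consequently $\bigcup_{i\in\mathbb Z}f^iP$ consists of $m$ disjoint double rays, each passing through the sets $f^iS$ in order. The element $f$ permutes them, so $f^{m!}$ translates each of them. This proves the claim.

### Step 4. A spiral

Call the $k+1$ double rays *lines*. Let $h\in\Gamma$ translate them, in a direction that we call *right*. A *link* is a path between two different lines with no inner vertex on any line. Since $X$ is connected and there are at most three lines, we can number them $R_1,\dots,R_{k+1}$ so that there is a link $Q_s$ from $R_s$ to $R_{s+1}$ for each $s\le k$.

For $n\in\mathbb Z$, let *rung $n$* be $h^{nN}Q_1$ if $n$ is even, and $h^{nN}Q_k$ if $n$ is odd. Here $N$ is so large that the rungs are pairwise disjoint and are attached along each line in the order of their numbers. Write $(s,n)$ for the endpoint of rung $n$ on $R_s$. The label-preserving map $h^{2N}$ sends rung $n$ to rung $n+2$.

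Take a shortest path from $o$ to the union of the lines. All rungs with large enough numbers avoid it, and those attached to the line it reaches are attached to the right of its endpoint. After shifting the numbering by an even integer, this holds for all $n\ge-3$. Continue the path to the right, changing lines along rungs $-3$ and $-2$ as needed, until it reaches $(1,0)$. Call the resulting path $\alpha$.

Below, each arrow follows a line or a rung, and $i,j,l\ge0$.

**Case $k=1$.** Follow $\alpha$ by
$$(1,0)\to(2,0)\to(2,2i+2)\to(1,2i+2)\to(1,2i+2-2j).$$
This walk is self-avoiding exactly when $i\ge j$. By periodicity, its label is $u_1v_1^i\,u_2v_2^j$ for fixed words $u_1,v_1,u_2,v_2$.

**Case $k=2$.** Put $q=2i+2-2j$, and follow $\alpha$ by
$$\begin{aligned}(1,0)&\to(2,0)\to(2,1)\to(3,1)\to(3,2i+3)\to(2,2i+3)\\&\to(2,2i+4)\to(1,2i+4)\to(1,q)\to(2,q)\to(2,q+2l).\end{aligned}$$
For $i=j=l=1$ the walk looks like this:

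```
       0   1   2   3   4   5   6
R1  ->-+       +-------<-------+
       |       |               |
R2     +---+   +--->---*   +---+
           |               |
R3         +------->-------+
```

If $j>i$, the walk visits $(1,0)$ twice. If $l>j$, it visits $(2,2i+3)$ twice. Otherwise $2\le q\le q+2l\le2i+2$, and the walk is self-avoiding. So it is self-avoiding exactly when $i\ge j\ge l$. By periodicity, its label is $u_1v_1^i\,u_2v_2^j\,u_3v_3^l$ for fixed words $u_s,v_s$.

**Conclusion.** For $k=2$, define a homomorphism $\varphi$ on new letters by $d_s\mapsto u_s$ and $a,b,c\mapsto v_1,v_2,v_3$. Erasing the letters $d_s$ from
$$\varphi^{-1}(L)\cap d_1a^*d_2b^*d_3c^*$$
leaves $\{a^ib^jc^l:i\ge j\ge l\ge0\}$. By closure this language would be context-free, which it is not. For $k=1$, the same operations would show that $\{a^ib^j:i\ge j\ge0\}$ is regular, which it is not.

Hence all cores are finite. This completes the proof of the Proposition, and of the Theorem. ∎
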